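# Echo Alignment for Full-Duplex Multihop Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$ source–destination pairs that communicate over $L$ hops through layers of $K$ single-antenna full-duplex relays. When each layer hears only the layer before it, the network is known to have $K$ degrees of freedom (DoF). A relay that listens while its neighbors transmit, however, also hears its own layer and the layers downstream. For three or more flows it has been open whether $K$ DoF survive this interference; decode-and-forward gives $K/2$. We settle the question for generic constant channels in which the relays of each layer hear one another. With three or more hops, the network has exactly $K$ DoF, for every $K$ and every pattern of backward links. With two hops, it has $K$ DoF if and only if $K\le2$. For $K\ge3$ we show that the two-hop DoF lie between $3K/4$ and $K-1/26$, where the upper bound holds for arbitrary codes. Like cooperation alignment over a wired backhaul, our schemes use a monomial lattice and peel from a boundary.

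## I. Introduction

Consider $K$ flows that cross a wireless network in $L$ hops, with $K$ single-antenna relays between consecutive hops. No flow can carry more than one DoF, so the cut-set bound is $K$. To reach it, every relay must transmit and listen essentially all the time. Each relay then also hears the other relays of its layer, and those farther downstream. This paper asks: *can every flow still get one DoF when the relays interfere with one another?*

Without these extra links the answer is yes [2], [3]. With them, it is yes for two flows over two hops [4]. For three or more flows the question has, to our knowledge, remained open, and the standard schemes lose half of the cut-set bound.

We show that the answer depends on the number of hops, and that longer networks do better. Over two hops, a single link between relays rules out $K$ DoF as soon as $K\ge3$. Over three or more hops, $K$ DoF are achievable even if every relay hears all relays in its own and all later layers.

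Our schemes share their monomial lattice and their peeling with *cooperation alignment*, which Ntranos, Maddah-Ali and Caire [1] introduced for three receivers joined by a wired backhaul. There, each receiver needs help from one neighbor before it can help the next. The circle is broken in three moves. Data are spread over a lattice of monomials, so that nodes can detect integer sums of symbols without resolving them. The messages passed between nodes are shaped to match sums already present at the recipient. Finally, decoding starts at a boundary that is free of interference and peels inward, at a vanishing cost in rate.

Interfering relays face a similar circle, since what each one hears depends on what the others send. The links among them resemble a backhaul that cannot be switched off. Suppose that a layer transmits a mixture $\mathbf A\mathbf w$, where $\mathbf w$ has one symbol per flow, while a new mixture $\mathbf A'\mathbf w'$ arrives. It receives $\mathbf A'\mathbf w'+\mathbf F\mathbf A\mathbf w$, and no relay can compute its share of the second term. But if $\mathbf F\mathbf A=\mathbf A'$, the layer receives $\mathbf A'(\mathbf w'+\mathbf w)$. The interference has become an echo of each flow into itself, which the destination can peel off, starting from the silent beginning of the frame. The difficulty is to arrange such matches throughout a network whose gains are unrelated.

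Our contributions are the following.

- We determine the DoF of networks with interfering relays and at least three hops, for all $K$ and arbitrary backward links.
- We prove that two hops do not suffice for $K\ge3$, whatever the code.
- We raise the achievable DoF over two hops from $K/2$ to $3K/4$.

*Related Work:* For layered networks, the cut-set bound was achieved in [2] for $K=2$, and in [3] for all $K$ by aligned network diagonalization. Links between the two relays of a $2\times2\times2$ network were treated in [4]. With $K$ flows and interfering relays, [5] obtains $K$ DoF by opportunistic selection, but needs a number of relays that grows with the signal-to-noise ratio. In a fully connected network, relays cannot improve on $K/2$ [6].

Monomial signaling is due to [7], [8], and the detection of all integer sums on the lattice to [9]. Our Lemma 1 extends the change of monomial basis used in [3]. It can be viewed as a constant-channel form of the pairing of fading states in [10], [11]. Our converse uses the entropic sumset calculus of [12]; sumset inequalities were used to bound DoF in [13].

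Section II defines the model, and Section III states the main result with an example. The scheme is developed in Section IV. Section V treats two hops, and Section VI concludes. The upper bounds are proved in the appendices.

## II. Multihop Networks with Interfering Relays: Problem Statement

### A. Channel Model

The nodes form layers $0,1,\dots,L$, with $L\ge2$ and $K$ nodes in each layer. Layer $0$ holds the sources, which only transmit. Layer $L$ holds the destinations, which only receive. The remaining nodes are full-duplex relays. If layer $\ell$ sends $\mathbf x_\ell(t)\in\mathbb C^K$ at time $t$, then
$$
\mathbf y_\ell(t)=\mathbf H_\ell\,\mathbf x_{\ell-1}(t)+\sum_{m=\ell}^{L-1}\mathbf F_{\ell m}\,\mathbf x_m(t)+\mathbf z_\ell(t),\qquad 1\le\ell\le L. \tag{1}
$$
The noises are i.i.d. $\mathcal{CN}(0,1)$.

All entries of the forward matrices $\mathbf H_\ell$ are links. The matrix $\mathbf F_{\ell\ell}$ describes interference within layer $\ell$. Its diagonal is zero, because each relay cancels its own signal. The matrices $\mathbf F_{\ell m}$ with $m>\ell$ describe backward interference. Apart from these diagonals, each entry of an $\mathbf F_{\ell m}$ is either a link or identically zero. We call layer $\ell$ *meshed* if all off-diagonal entries of $\mathbf F_{\ell\ell}$ are links.

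Let $\mathcal E$ be the set of links and $\mathbf h\in\mathbb C^{\mathcal E}$ the vector of their gains. The gains are constant and known to all nodes. "Almost every" refers to Lebesgue measure on $\mathbb C^{\mathcal E}$, so the two directions between a pair of relays have separate gains.

### B. Achievable Rates and Degrees of Freedom

Source $k$ has a message $W_k$ for destination $k$. The messages are independent, and $W_k$ is uniform on $2^{nR_k}$ values. A code of length $n$ consists of:

- an encoder at each source, mapping its message to $n$ inputs;
- a function at each relay and each time $t$, mapping its observations before $t$ to its input at $t$;
- a decoder at each destination, mapping its $n$ observations to an estimate of its message.

Each transmitting node has average power at most $P$. Rates are achievable if the error probability can be made to vanish as $n\to\infty$. Let $C_\Sigma(P)$ be the supremum of the achievable sum rates. We write $\mathsf{DoF}\ge d$ if $\liminf_{P\to\infty}C_\Sigma(P)/\log P\ge d$, and $\mathsf{DoF}\le d$ if the corresponding $\limsup$ is at most $d$.

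### C. Example: Decode-and-Forward

Assign one relay of each layer to each flow, and let it decode and forward that flow. The $LK$ resulting links form an interference channel, in which alignment [7], [8] gives each link half a DoF. This yields $\mathsf{DoF}\ge K/2$.

## III. Main Results

**Theorem 1 (Upper Bound).** *Every network of the form (1) has $\mathsf{DoF}\le K$.*

This is the cut-set bound at the destinations; see Appendix A.

**Theorem 2 (Achievability).** *Let $L\ge3$ and let the first relay layer be meshed. Whichever other intra-layer and backward links are present, $\mathsf{DoF}\ge K$ for almost every $\mathbf h$.*

Thus $\mathsf{DoF}=K$. In particular, this holds when every relay hears its own layer and both neighboring layers.

**Remark 1.** Layers with more than $K$ relays are covered by keeping the extra relays silent. By relabeling destinations and time-sharing over permutations, the scheme also achieves any matrix of source-to-destination DoF whose row and column sums are at most one.

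### Illustrating Example

Take $L=3$, with both relay layers meshed and no backward links, and ignore the noise. Suppose for now that we may choose the gains slot by slot, provided that any single slot can be made equal to the true channel. Lemma 1 will show that this freedom costs no DoF. We may also choose the diagonal of $\mathbf F_{\ell\ell}$, since a relay can add any multiple of its own signal to its observation.

In slot $\sigma+1$ the relays send
$$
\mathbf x_1(\sigma+1)=\mathbf y_1(\sigma)-\mathbf x_1(\sigma-1),\qquad \mathbf x_\ell(\sigma+1)=\mathbf y_\ell(\sigma)\quad(\ell\ge2). \tag{2}
$$
Let $\mathbf U(\sigma)$ and $\mathbf V(\sigma)$ be sequences of invertible matrices with period $2$, and let $\mathbf A(\sigma)$ be one with period $3$. Choose
$$
\begin{aligned}
\mathbf H_1(\sigma)&=\mathbf U(\sigma+1)\mathbf A(\sigma), & \mathbf F_{11}(\sigma)&=\mathbf U(\sigma+1)\mathbf U(\sigma)^{-1},\\
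\mathbf H_2(\sigma)&=\mathbf V(\sigma+1)\mathbf U(\sigma)^{-1}, & \mathbf F_{22}(\sigma)&=-\mathbf V(\sigma+1)\mathbf V(\sigma)^{-1},\\
\mathbf H_3(\sigma)&=\mathbf A(\sigma+1)^{-1}\mathbf V(\sigma)^{-1}.
\end{aligned} \tag{3}
$$
Write $\mathbf x_1(\sigma)=\mathbf U(\sigma)\hat{\mathbf x}_1(\sigma)$ and $\mathbf x_2(\sigma)=\mathbf V(\sigma)\hat{\mathbf x}_2(\sigma)$. Let $\theta$ be the advance operator, $(\theta s)(\sigma)=s(\sigma+1)$. Since $\mathbf U(\sigma+1)=\mathbf U(\sigma-1)$, the rules (2) become
$$
(\theta-1+\theta^{-1})\hat{\mathbf x}_1=\mathbf A\mathbf x_0,\qquad(\theta+1)\hat{\mathbf x}_2=\hat{\mathbf x}_1 .
$$
In each layer the interference has turned into a scalar echo. The two echoes combine into
$$
(\theta-1+\theta^{-1})(\theta+1)=\theta^2+\theta^{-1},
$$
whose two taps are three slots apart and therefore see the same value of $\mathbf A$. As $\hat{\mathbf x}_2(\sigma)=\mathbf A(\sigma+1)\mathbf y_3(\sigma)$, we obtain
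$$
\mathbf x_0(\sigma)=\mathbf y_3(\sigma+2)+\mathbf y_3(\sigma-1).
$$
Each destination thus recovers one symbol per slot from its own observations.

Any five invertible matrices can appear in a given slot $\sigma$. To see this, set $\mathbf A(\sigma)=\mathbf I$ and solve (3) in turn for $\mathbf U(\sigma+1)$, $\mathbf U(\sigma)$, $\mathbf V(\sigma+1)$, $\mathbf V(\sigma)$ and $\mathbf A(\sigma+1)$. $\lozenge$

Two tasks remain. We must realize scheduled gains on a constant channel, and we must absorb the backward links, which destroy the identities above.

## IV. Echo Alignment (Proof of Theorem 2)

### A. From Scheduled Gains to a Constant Channel

Let $\xi=(\xi_1,\dots,\xi_q)$ be indeterminates and let $\mathbb F=\mathbb Q(\xi)$.

**Definition 1.** A *virtual scheme* with $S$ slots and $p$ symbols per source consists of gain vectors $\phi_1,\dots,\phi_S\in\mathbb F^{\mathcal E}$ and an $\mathbb F$-linear code for the noiseless network that has gains $\phi_\sigma$ in slot $\sigma$. Sources send combinations of their own symbols, and relays send combinations of their earlier observations. Each destination recovers the $p$ symbols of its source as combinations of its observations. The scheme is *admissible* if, for each $\sigma$ separately, the Jacobian of $\phi_\sigma$ has rank $|\mathcal E|$ at some point of $\mathbb C^q$.

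No independence between different slots is required.

**Lemma 1.** *If an admissible virtual scheme exists, then $\mathsf{DoF}\ge Kp/S$ for almost every $\mathbf h$.*

*Proof.* We use the following theorem of Kleinbock [14], also stated in [15]. Let $f_0=1,f_1,\dots,f_{I-1}$ be holomorphic functions on $\mathbb C^q$ that are linearly independent over $\mathbb R$. For almost every $\xi$ and every $\varepsilon>0$, there is $c>0$ such that
$$
\Big|\sum_i b_if_i(\xi)\Big|\ge c\,\|b\|_\infty^{-(I/2-1+\varepsilon)}\qquad\text{for all nonzero } b\in\mathbb Z^I. \tag{4}
$$
Call a point *good* if (4) holds there for the monomials $\{\xi^{\mathbf s}:\mathbf s\in\{0,\dots,N'-1\}^q\}$, for every $N'\ge2$. Almost every point is good.

*Choice of points.* Let $\Omega$ be the nonempty Zariski-open set on which $\phi_\sigma$ is defined and has full rank. The image $\phi_\sigma(\Omega)$ contains a nonempty Zariski-open set, so it has full measure. Cover $\Omega$ by countably many holomorphic charts in which $\phi_\sigma$ is a coordinate projection. By Fubini's theorem, for almost every $\mathbf h$ in the image of a chart, the fiber over $\mathbf h$ contains a good point. Hence, for almost every $\mathbf h$, there are good points $\xi^{(1)},\dots,\xi^{(S)}$ with $\phi_\sigma(\xi^{(\sigma)})=\mathbf h$.

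*Modulation.* Every signal in the virtual network is an $\mathbb F$-linear combination of the source symbols. Let $\Delta\in\mathbb Z[\xi]$ be a common denominator of all coefficients in these combinations. Take each source symbol to be $\Delta w$, where
$$
w=\sum_{\mathbf s\in\{0,\dots,N-1\}^q}a_{\mathbf s}\,\xi^{\mathbf s},\qquad a_{\mathbf s}\in\mathbb Z\cap[-Q,Q],
$$
and the integers $a_{\mathbf s}$ carry the data. Every transmitted signal and every observation is then an integer polynomial. Its degree in each variable is less than $N+N_0$, and its coefficients are at most $C_0Q$ in magnitude, where $N_0$ and $C_0$ do not depend on $N$ or $Q$. Call such polynomials *legal*, and set
$$
I=(N+N_0)^q,\qquad Q=\lfloor P^{1/(I+4\varepsilon)}\rfloor .
$$
In slot $\sigma$, a node whose virtual signal is $X$ transmits $\Gamma X(\xi^{(\sigma)})$. Here $\Gamma=c_1\sqrt P/Q$, with $c_1>0$ independent of $P$ and small enough that every legal polynomial meets the power constraint.

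*Detection and forwarding.* Since $\phi_\sigma(\xi^{(\sigma)})=\mathbf h$, a node whose virtual observation is $Y$ receives $\Gamma Y(\xi^{(\sigma)})$ plus noise. By (4), the points that correspond to distinct legal polynomials are at distance at least
$$
c_2\sqrt P\,Q^{-I/2-\varepsilon}\ge c_2P^{\varepsilon/(I+4\varepsilon)} .
$$
The node picks the nearest one. If all earlier detections were correct, it finds $Y$ with probability tending to one as $P\to\infty$. Relays apply their linear rules to the detected polynomials, and send zero if the result is not legal. By the union bound, the probability $p_e$ of any error in the frame tends to zero.

*Peeling.* In an error-free frame, a destination obtains $\Delta w$ for each of its symbols. Order the exponents lexicographically, and let $\delta_0\xi^{\mathbf s_0}$ be the lowest term of $\Delta$. The coefficient of $\xi^{\mathbf s_0+\mathbf s}$ in $\Delta w$ is $\delta_0a_{\mathbf s}$ plus a combination of the $a_{\mathbf s'}$ with $\mathbf s'<\mathbf s$. The destination therefore recovers the $a_{\mathbf s}$ one at a time, starting from the corner of the lattice.

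Frames are processed independently. With uniform inputs, Fano's inequality shows that a random outer code carries at least $(1-p_e)\,pN^q\log(2Q+1)-1$ bits per frame for each flow. Thus
$$
\mathsf{DoF}\ge\frac{KpN^q}{S\big((N+N_0)^q+4\varepsilon\big)} .
$$
Letting $N\to\infty$ proves the lemma. $\blacksquare$

### B. The Achievability of $K$ DoF

Fix $p$ and let $S=p+L-1$. The sources send fresh symbols in slots $1,\dots,p$ and are silent afterwards. The relays follow (2), and all signals vanish for $\sigma\le0$. For bookkeeping we also attach gains to slot $0$.

Set the diagonal entries of $\mathbf F_{\ell\ell}$ to $-1$ for $\ell\ge2$. Call the matrices $\mathbf H_\ell(\sigma)$ and $\mathbf F_{11}(\sigma)$ *designed*, and all remaining links *stray*. Because layer $1$ is meshed, and its diagonal is supplied locally, $\mathbf F_{11}(\sigma)$ may be any matrix.

*Step 1: The alignment conditions.* Assume that the forward matrices are invertible. We solve the noiseless equations (1) and (2) backwards, from the destinations to the sources. This gives
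$$
\mathbf x_\ell(\sigma)=\sum_j\mathbf T_\ell^{\,j}(\sigma)\,\mathbf y_L(\sigma+j),
$$
where $0\le j\le L-1-\ell$ for $\ell\ge1$, and $-1\le j\le L-1$ for $\ell=0$. Coefficients outside these ranges are zero. We have $\mathbf T^0_{L-1}(\sigma)=\mathbf H_L(\sigma)^{-1}$ and, for $2\le\ell\le L-1$,
$$
\mathbf H_\ell(\sigma)\mathbf T_{\ell-1}^{\,j}(\sigma)=\mathbf T_\ell^{\,j-1}(\sigma+1)-\sum_{m\ge\ell}\mathbf F_{\ell m}(\sigma)\mathbf T_m^{\,j}(\sigma). \tag{5}
$$
At the first hop,
$$
\mathbf H_1(\sigma)\mathbf T_0^{\,j}(\sigma)=\mathbf T_1^{\,j-1}(\sigma+1)+\mathbf T_1^{\,j+1}(\sigma-1)-\sum_{m\ge1}\mathbf F_{1m}(\sigma)\mathbf T_m^{\,j}(\sigma). \tag{6}
$$
Define integers $\lambda_j$ by $\sum_j\lambda_j\theta^j=(\theta^2+\theta^{-1})(\theta+1)^{L-3}$. We require
$$
\mathbf T_0^{\,j}(\sigma)=\lambda_j\mathbf I,\qquad -1\le j\le L-1,\quad 1\le\sigma\le p. \tag{7}
$$
Under (7), destination $k$ recovers the symbol that source $k$ sent in slot $\sigma$ as $\sum_j\lambda_j\,y_{L,k}(\sigma+j)$.

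*Step 2: Solving the conditions from the boundary inward.* Assign to $\mathbf H_\ell(\tau)$ the *generation* $\tau-\ell+1$, and to $\mathbf F_{11}(\tau)$ the generation $\tau$. Downward induction on $\ell$ in (5) gives:

> $(\ast)$ For $\ell\ge1$, the only designed matrices in $\mathbf T_\ell^{\,j}(\tau)$ are forward matrices of generation at most $\tau-\ell$.

Let $\xi$ consist of the stray gains of all slots, together with the entries of the designed matrices whose generation is outside $\{1,\dots,p\}$. We determine the generations $\sigma=1,\dots,p$ in order. Generation $\sigma$ has $L+1$ matrices, and (7) imposes $L+1$ conditions at $\sigma$. By $(\ast)$, the terms $\mathbf T_1^{\,j+1}(\sigma-1)$ and $\mathbf T_m^{\,j}(\sigma)$ in (6) are already known.

- For $j=-1$ we have $\lambda_{-1}=1$, and (6) gives $\mathbf H_1(\sigma)=\mathbf T_1^0(\sigma-1)$.
- For $j=0$, equation (6) gives
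$$
\mathbf F_{11}(\sigma)=\Big[\mathbf T_1^1(\sigma-1)-\lambda_0\mathbf H_1(\sigma)-\sum_{m\ge2}\mathbf F_{1m}(\sigma)\mathbf T_m^0(\sigma)\Big]\mathbf T_1^0(\sigma)^{-1}.
$$
- For $j=1,\dots,L-1$ in turn, (6) prescribes the value of $\mathbf T_1^{\,j-1}(\sigma+1)$. Applying (5) repeatedly, $j-1$ times in all, gives
$$
\mathbf T_1^{\,j-1}(\sigma+1)=\mathbf H_2(\sigma+1)^{-1}\cdots\mathbf H_j(\sigma+j-1)^{-1}\,\mathbf T_j^0(\sigma+j)+\mathbf R .
$$
By $(\ast)$, the remainder $\mathbf R$ involves only stray gains, earlier generations and the matrices $\mathbf H_2(\sigma+1),\dots,\mathbf H_j(\sigma+j-1)$ found so far. This determines $\mathbf T_j^0(\sigma+j)$. The product $\mathbf H_{j+1}(\sigma+j)\mathbf T_j^0(\sigma+j)$ equals $\mathbf I$ if $j=L-1$. Otherwise it is given by (5), and is already known by $(\ast)$. Multiplying it on the right by $\mathbf T_j^0(\sigma+j)^{-1}$ determines $\mathbf H_{j+1}(\sigma+j)$.

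Call a numerical solution of (7) *regular* if all $\mathbf H_\ell(\tau)$ and all $\mathbf T^0_\ell(\tau)$ with $\ell\ge1$ are invertible. The formulas above invert no other matrices. So, provided that one regular solution exists, they define designed matrices over $\mathbb F$ that satisfy (7). Moreover, these rational functions are defined at the point $\xi$ of every regular solution, and they reproduce that solution.

*Step 3: A family of regular solutions.* Set all stray gains to zero, so that $\mathbf F_{\ell\ell}=-\mathbf I$ for $\ell\ge2$. Let $\mathbf H_4,\dots,\mathbf H_L$ be constant invertible matrices, and put $\mathbf C=\mathbf H_L\cdots\mathbf H_4$, with $\mathbf C=\mathbf I$ if $L=3$. Take $\mathbf H_1$, $\mathbf F_{11}$ and $\mathbf H_2$ from (3) with $\mathbf V=\mathbf I$, and let
$$
\mathbf H_3(\sigma)=\mathbf C^{-1}\mathbf A(\sigma+1)^{-1}.
$$
Each relay layer $\ell\ge2$ obeys $\mathbf H_\ell\mathbf x_{\ell-1}=(\theta+1)\mathbf x_\ell$. Hence
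$$
\mathbf x_2(\sigma)=\mathbf A(\sigma+1)\mathbf v(\sigma),\qquad\text{where }\mathbf v=(\theta+1)^{L-3}\mathbf y_L .
$$
The calculation in the example now gives $\mathbf x_0=(\theta^2+\theta^{-1})\mathbf v$. This holds identically in $\mathbf y_L$, so (7) is satisfied. By (5), each $\mathbf T^0_\ell(\tau)$ is a product of inverses of forward matrices. These solutions are therefore regular.

Fix a slot $\sigma$. The matrices $\mathbf U(\sigma)$, $\mathbf U(\sigma+1)$, $\mathbf A(\sigma)$ and $\mathbf A(\sigma+1)$ can be chosen independently. Taken in this order, they give any invertible values to $\mathbf H_2(\sigma)$, $\mathbf F_{11}(\sigma)$, $\mathbf H_1(\sigma)$ and $\mathbf H_3(\sigma)$. So the designed matrices of slot $\sigma$ range over all invertible tuples.

*Step 4: Admissibility.* Consider the map from $\xi$ to the designed matrices of slot $\sigma$, restricted to the subspace where all stray gains vanish. By Steps 2 and 3, its image contains an open set. By Sard's theorem, its Jacobian has full row rank at some point of that subspace.

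The stray gains of slot $\sigma$ are themselves coordinates of $\xi$. At that point, the Jacobian of the designed and stray gains together is therefore block triangular, with one block of full row rank and one identity block. Deleting the rows for the diagonal of $\mathbf F_{11}(\sigma)$ preserves full row rank. Thus the Jacobian of $\phi_\sigma$ has rank $|\mathcal E|$.

Lemma 1 gives $\mathsf{DoF}\ge Kp/(p+L-1)$ for almost every $\mathbf h$. Intersecting these sets of full measure over all $p$, and letting $p\to\infty$, proves Theorem 2. $\blacksquare$

## V. Two-Hop Networks

The scheme above needs two relay layers whose echoes can be combined. With one relay layer, the cut-set bound is in general out of reach.

**Theorem 3 (Upper Bound).** *Let $L=2$ and $K\ge3$, and suppose that at least one link between relays is present. For almost every $\mathbf h$,*
$$
\mathsf{DoF}\le K-\tfrac1{26}.
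$$

**Theorem 4 (Achievability).** *Let $L=2$ and let the relay layer be meshed. For almost every $\mathbf h$, $\mathsf{DoF}\ge3K/4$. If $K\le2$, then $\mathsf{DoF}=K$.*

The case $K=2$ is due to [4]; we include a short proof for the present model. Together, Theorems 1–4 show that *a generic network with meshed relay layers has $K$ DoF if and only if $L\ge3$ or $K\le2$.* Theorem 3 is proved in Appendix B.

### A. Two Flows

Let $\mathbf A(\sigma)$ be matrices of indeterminates, and let $\boldsymbol\Lambda(\sigma)$ be diagonal matrices of indeterminates. The relays send $\mathbf x_1(\sigma+1)=\mathbf y_1(\sigma)$, and we choose
$$
\mathbf H_1(\sigma)=\mathbf A(\sigma),\qquad\mathbf H_2(\sigma)=\mathbf A(\sigma-1)^{-1},\qquad\mathbf F_{11}(\sigma)=\mathbf H_1(\sigma)\boldsymbol\Lambda(\sigma)\mathbf H_2(\sigma).
$$
Then $\mathbf y_2(\sigma+1)=\mathbf x_0(\sigma)+\boldsymbol\Lambda(\sigma)\mathbf y_2(\sigma)$, so each destination can peel off its own echo. This delivers $p$ symbols in $p+1$ slots.

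For $K=2$, the two off-diagonal entries of $\mathbf H_1\boldsymbol\Lambda\mathbf H_2$ are linear forms in the two entries of $\boldsymbol\Lambda$. They are independent for generic $\mathbf H_1,\mathbf H_2$, so the scheme is admissible and Lemma 1 applies. For $K=1$ there is no off-diagonal entry. For $K\ge3$, the $K$ parameters cannot match $K(K-1)$ gains.

### B. Achievability of $3K/4$

Group the slots into blocks of four. In each block, the sources send three symbol vectors $\mathbf a_1,\mathbf a_2,\mathbf a_3$, and the relays send three vectors $\mathbf r_1,\mathbf r_2,\mathbf r_3$. Each block has fresh matrices of indeterminates $\mathbf A_1,\mathbf A_2,\mathbf A_3,\mathbf X,\mathbf Y$. Let $\mathbf G_i$ be the inverse of the matrix $\mathbf A_i$ of the preceding block, with a dummy block at the start. The schedule is:

| Slot | Sources | Relays | $\mathbf H_1$ | $\mathbf F_{11}$ | $\mathbf H_2$ |
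|---|---|---|---|---|---|
| 1 | $\mathbf a_1$ | $\mathbf r_1$ | $\mathbf A_1+\mathbf X$ | $\mathbf A_1\mathbf G_1$ | $\mathbf G_1$ |
| 2 | $\mathbf a_1$ | $\mathbf r_2$ | $\mathbf X$ | $\mathbf A_1\mathbf G_2$ | $\mathbf G_2$ |
| 3 | $\mathbf a_2$ | $\mathbf r_3$ | $\mathbf A_2$ | $\mathbf A_2\mathbf G_3$ | $\mathbf G_3+\mathbf Y$ |
| 4 | $\mathbf a_3$ | $\mathbf r_3$ | $\mathbf A_3$ | $\mathbf A_3\mathbf G_3$ | $\mathbf Y$ |

In each row the three matrices can take arbitrary generic values, so the scheme is admissible.

The destinations obtain $\mathbf u_i=\mathbf G_i\mathbf r_i$ from slot 1, from slot 2, and from the difference of slots 3 and 4. The relays form three vectors: the difference of slots 1 and 2, slot 3, and slot 4. These equal
$$
\mathbf A_1(\mathbf a_1+\mathbf u_1-\mathbf u_2),\qquad\mathbf A_2(\mathbf a_2+\mathbf u_3),\qquad\mathbf A_3(\mathbf a_3+\mathbf u_3),
$$
and are sent as $\mathbf r_1,\mathbf r_2,\mathbf r_3$ in the next block. The relays are silent in the first block.

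In the next block the destinations therefore obtain the three vectors in parentheses, and they subtract the $\mathbf u_i$ that they already hold. This delivers $3p$ symbols per flow in $4(p+1)$ slots. Lemma 1 completes the proof of Theorem 4. $\blacksquare$

## VI. Conclusions

The known cut-set results for many flows assume that relays hear only the preceding layer, although they rely on those relays transmitting and listening at once. We have shown that the resulting interference costs no DoF once there are three hops. Our scheme turns it into an echo within each flow, and the echo is removed by peeling from the start of the frame. With two hops and at least three flows, no code can avoid a loss.

We have not determined the size of that loss: the two-hop DoF lie between $3K/4$ and $K-1/26$. Our proof of Theorem 2 also does not cover reciprocal gains, or a first relay layer that is only partly meshed. Like other monomial schemes, ours need exact channel knowledge and very high signal-to-noise ratios.

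## Appendix A. Proof of Theorem 1: Cut-Set Upper Bound

The signal received by destination $k$ has average power at most $cP$, where $c$ depends only on $\mathbf h$. Its noise is independent of that signal and of $W_k$. By Fano's inequality, $R_k\le\log(1+cP)$. Summing over $k$ proves the theorem. $\blacksquare$

## Appendix B. Proof of Theorem 3: Two-Hop Upper Bound

We show that a nearly optimal code makes the pair (source input, destination signal) of one flow almost invariant under two triangular matrices. It is then almost invariant under their commutator, which is incompatible with decoding.

*Preliminaries.* Signals are arrays with $n$ columns, and constant matrices act on each column. Let $[X]$ be the entrywise rounding of $X$ to Gaussian integers, and let $\mathsf H(X)=H([X])$. We write $A\lesssim B$ for $A\le B+O(n)$, where the constant depends only on $\mathbf h$.

If $X'=\mathbf MX+E$ with $\mathbf M$ fixed and $\mathbb E\|E\|^2=O(n)$, then
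$$
H([X']\mid[X])\lesssim0. \tag{8}
$$
Indeed, $[X']-[\mathbf M[X]]$ is an integer array with second moment $O(n)$. When $E=0$, the bound is uniform over all laws of $X$. In particular, $\mathsf H(\mathbf MX)=\mathsf H(X)+O(n)$ for invertible $\mathbf M$.

For independent copies $X',Y'$ of $X,Y$, define the Ruzsa distance
$$
\rho(X,Y)=\mathsf H(X'-Y')-\tfrac12\mathsf H(X)-\tfrac12\mathsf H(Y).
$$
For integer arrays, $\rho$ is symmetric and satisfies $\rho(X,Y)\le\rho(X,Z)+\rho(Z,Y)$ [12]. By (8), both properties hold for all arrays up to $O(n)$. Also $\rho(\mathbf MX,\mathbf MY)=\rho(X,Y)+O(n)$ for fixed invertible $\mathbf M$.

*Step 1: The channel.* Label the relays so that relay 3 hears relay 1. Let $x_i$ be the input of source $i$, and let $u_i$ be the noiseless signal at destination $i$. Let $y_k$, $r_k$ and $z_k$ be the observation, input and noise of relay $k$. Write $h_{ki}$, $f_{ki}$ and $g_{ki}$ for the entries of $\mathbf H_1$, $\mathbf F_{11}\mathbf H_2^{-1}$ and $\mathbf H_2^{-1}$. Then
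$$
s_k:=\begin{pmatrix}y_k\\ r_k\end{pmatrix}=\sum_i\mathbf M_{ki}\begin{pmatrix}x_i\\ u_i\end{pmatrix}+\begin{pmatrix}z_k\\0\end{pmatrix},\qquad\mathbf M_{ki}=\begin{pmatrix}h_{ki}&f_{ki}\\0&g_{ki}\end{pmatrix}. \tag{9}
$$
For almost every $\mathbf h$, all these matrices exist and are invertible. Put
$$
\mathbf N_k=\mathbf M_{k1}^{-1}\mathbf M_{k2},\qquad\boldsymbol\Psi_2=\mathbf N_1^{-1}\mathbf N_2,\qquad\boldsymbol\Psi_3=\mathbf N_1^{-1}\mathbf N_3 .
$$
We claim that $\boldsymbol\Psi_2$ and $\boldsymbol\Psi_3$ do not commute for almost every $\mathbf h$. Their entries are rational in $\mathbf h$, so one example suffices. Let the link from relay 1 to relay 3 have gain one, and let all other inter-relay gains be zero. Then $\mathbf N_1$ and $\mathbf N_2$ are diagonal, and for generic forward matrices $\boldsymbol\Psi_2$ has distinct diagonal entries. The upper right entry of $\mathbf N_3$ is $(g_{12}g_{31}-g_{11}g_{32})/(h_{31}g_{31})$, which is generically nonzero. So $\boldsymbol\Psi_3$ is not diagonal, and the claim follows.

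Since both matrices are upper triangular, we conclude that
$$
\mathbf J:=(\boldsymbol\Psi_2\boldsymbol\Psi_3)^{-1}\boldsymbol\Psi_3\boldsymbol\Psi_2=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix},\qquad\kappa\ne0. \tag{10}
$$

*Step 2: Consequences of reliable communication.* Let $P\ge2$, and consider a long reliable code with sum rate $(K-\delta)\log P$. Put $\nu=n\log P$, $W=(W_1,\dots,W_K)$ and $b_i=([x_i],[u_i])$.

Let $\tilde u_i$ be the noisy observation of destination $i$. The array $\tilde u_i-[u_i]$ is independent noise plus a bounded term, so $I(W_i;\tilde u_i\mid[u_i])\lesssim0$. Fano's inequality then gives $H(W_i\mid[u_i])\lesssim0$. The power constraint gives $H([u_i])\lesssim\nu$. Since $x_i$ is a function of $W_i$,
$$
H(b_i\mid[u_i])\lesssim0,\qquad H(b_i)\lesssim\nu,\qquad I(W;b_1,\dots,b_K)\gtrsim(K-\delta)\nu. \tag{11}
$$
It follows that
$$
H(b_i\mid b_j:j\ne i)\gtrsim(1-\delta)\nu,\qquad H(b_1,\dots,b_K\mid W)\lesssim\delta\nu. \tag{12}
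$$
The noise of relay $k$ at any time is independent of the messages, of the past, and of the current inputs. Hence $I(W;y_k)\le h(y_k)-h(z_k)\lesssim\nu$. As $s_k$ is a function of $y_k$, equations (8), (9) and (12) give
$$
\mathsf H(s_k)\le I(W;y_k)+H([s_k]\mid W)\lesssim(1+\delta)\nu .
$$
Write $a=b_1$, $b=b_2$ and $c=(b_3,\dots,b_K)$. By (8) and (9),
$$
\mathsf H(a+\mathbf N_kb\mid c)\lesssim(1+\delta)\nu,\qquad k=1,2,3. \tag{13}
$$

*Step 3: Approximate invariance.* Let $b'$ and $b''$ be conditionally independent copies of $b$ given $(a,c)$. Fix $j,k\in\{1,2,3\}$, possibly equal, and set
$$
\Pi=\big([a+\mathbf N_jb'],\,[a+\mathbf N_kb'']\big),\qquad D=[\mathbf N_jb'-\mathbf N_kb''].
$$
By (8), $H(D\mid\Pi)\lesssim0$. The array $D$ is a function of $(b',b'')$, and given $(b',b'')$ the pair $\Pi$ determines $a$. Therefore
$$
H(\Pi\mid c)\gtrsim H(D\mid c)+H(a\mid b',b'',c).
$$
By conditional independence, (11) and (12),
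$$
H(a\mid b',b'',c)\ge H(a\mid c)-2I(a;b\mid c)=2H(a\mid b,c)-H(a\mid c)\gtrsim(1-2\delta)\nu .
$$
Bounding $H(\Pi\mid c)$ by (13), we obtain $H(D\mid a,c)\le H(D\mid c)\lesssim(1+4\delta)\nu$.

Let $\beta$ denote a variable with the conditional law of $b$ given a value of $(a,c)$, and let $\mathbb E$ average over that value. Since $H(b\mid a,c)\gtrsim(1-\delta)\nu$, we have shown that
$$
\mathbb E\,\rho(\mathbf N_j\beta,\mathbf N_k\beta)\lesssim5\delta\nu .
$$
The same bound thus holds for the averages of $\rho(\beta,\beta)$, $\rho(\beta,\boldsymbol\Psi_2\beta)$ and $\rho(\beta,\boldsymbol\Psi_3\beta)$. Apply the triangle inequality along the chain
$$
\boldsymbol\Psi_2\boldsymbol\Psi_3\beta,\quad\boldsymbol\Psi_2\beta,\quad\beta,\quad\boldsymbol\Psi_3\beta,\quad\boldsymbol\Psi_3\boldsymbol\Psi_2\beta .
$$
Each of its four steps costs at most $5\delta\nu+O(n)$ on average. Hence
$$
\mathbb E\,\rho(\beta,\beta)+\mathbb E\,\rho(\beta,\mathbf J\beta)\lesssim25\delta\nu. \tag{14}
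$$

*Step 4: The commutator.* Fix a value of $(a,c)$. Let $(x',u')$ and $(x'',u'')$ be independent copies of $\beta$. By (10), the two differences that define the distances in (14) are
$$
D_1=(x'-x'',\;u'-u''),\qquad D_2=(x'-x''-\kappa u'',\;u'-u'').
$$
Both $D_1$ and $[D_2]$ determine $u'-u''$, so submodularity gives
$$
H(D_1,[D_2])+H(u'-u'')\le H(D_1)+\mathsf H(D_2).
$$
Since $\kappa\ne0$, the pair $(u',u'')$ is a linear function of $(D_1,D_2)$. By (8), $H(D_1,[D_2])\gtrsim2H(u')$. Independence gives $H(u'-u'')\ge H(u')$. Consequently,
$$
3H(u')\lesssim2H(\beta)+\rho(\beta,\beta)+\rho(\beta,\mathbf J\beta).
$$
Averaging over $(a,c)$ and using (14),
$$
3H([u_2]\mid a,c)-2H(b\mid a,c)\lesssim25\delta\nu .
$$
By (11), $H([u_2]\mid a,c)\gtrsim H(b\mid a,c)$. By (12), the left side is then at least $(1-\delta)\nu-O(n)$. Thus $(1-26\delta)\,n\log P\le O(n)$, that is,
$$
C_\Sigma(P)\le\big(K-\tfrac1{26}\big)\log P+O(1).
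$$
This proves Theorem 3. $\blacksquare$
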